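\documentclass{amsart}
\usepackage{amssymb,latexsym}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ww}{\mathbf{i}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lat}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lm}{\mathsf{L}}
\newcommand{\Rm}{\mathsf{R}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}
\title[The multiplicative property of quantum flag minors]
{A short proof of the multiplicative property of quantum flag minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\B^*$ be the dual canonical basis attached to a simple Lie algebra, and
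let $c$ be a product of pairwise $q$-commuting quantum flag minors. Caldero
and Marsh proved in type $A$ that if $b\in\B^*$ $q$-commutes with $c$, then
$cb$ belongs to $\B^*$ up to a power of $q$. We give a short algebraic proof,
valid in every finite type. It rests on a filtration defined by the coproduct
and on the coprimality of distinct flag minors at $q=1$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $U^+$ be the positive part of the quantized enveloping algebra of a simple
Lie algebra $\mathfrak{g}$, with dual canonical basis $\B^*$. We say that $x$
and $y$ \emph{$q$-commute} if $xy\in q^{\Z}yx$, and that they are
\emph{multiplicative} if $xy\in q^{\Z}\B^*$. For elements of $\B^*$ the second
property implies the first~\cite{reineke}. The converse, conjectured by
Berenstein and Zelevinsky~\cite{bz}, was disproved by Leclerc~\cite{leclerc}.
It does hold when one of the two elements is suitably restricted. In type $A$
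it was established for two quantum flag minors by Leclerc, Nazarov and
Thibon~\cite{lnt}, for a flag minor and an arbitrary element by
Caldero~\cite{caldero}, and for a $q$-commuting product of flag minors and an
arbitrary element by Caldero and Marsh~\cite{cm}. The last result is the
subject of this paper.

The proof in~\cite{cm} starts from~\cite{caldero}, which uses Littelmann paths
and the degeneration ordering on representations of quivers. It then studies
the linearity domains of Lusztig's reparametrization functions, in order to
pass from one PBW basis to another as the factors are multiplied in. Two later
approaches give more general results. Kang, Kashiwara, Kim and
Oh~\cite{kkko1,kkko2} treat all real elements in symmetric types. Their
argument with $R$-matrices of quiver Hecke algebras is brief, but it reaches
$\B^*$ through the geometric theorem of Varagnolo--Vasserot and
Rouquier~\cite{vv,rouquier}. Qin~\cite{qin} treats cluster monomials, after
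identifying $\B^*$ with the common triangular basis of a quantum cluster
algebra.

Our proof takes place in $U^+$ and its simple modules. It assumes only the
basic properties of PBW bases and of canonical bases of tensor products, which
are listed in Section~2. No quivers, reparametrization functions, positivity,
categorification or cluster theory are needed, and we assume no multiplicative
property of flag minors. There are two steps.

In Section~3 we attach to a minor $D$ a filtration of $U^+$, spanned by parts
of $\B^*$, such that $D$ $q$-commutes with the $d$-th graded piece with an
exponent that determines $d$. This settles the case of one minor. In Section~4
we show that if $b\in\B^*$ $q$-commutes with a product of powers of distinct,
$q$-commuting flag minors, then it $q$-commutes with each of these powers.
Indeed, by coprimality, conjugation by each factor preserves a
finite-dimensional space containing $b$, and the filtrations force $b$ to be a
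common eigenvector. The theorem (Theorem~\ref{main}) follows by multiplying in
one factor at a time.

Several ingredients have earlier sources. Lemma~\ref{normal} is essentially due
to Caldero~\cite[\S3.1]{caldero} and Kimura~\cite[\S6]{kimura}; we prove it
directly from the quasi-$R$-matrix. The idea of splitting a PBW monomial into
two factors, used in Proposition~\ref{single}, is taken
from~\cite[\S3.2]{caldero}. The degree defining our filtration is a value of the
support function of a Mirkovi\'c--Vilonen polytope. For its description by the
coproduct, and for results related to Lemma~\ref{adapted},
see~\cite{tw,kkop,baumann}. It plays the role of the invariant $\Lambda$
of~\cite{kkko2}. We have not found the argument of Proposition~\ref{factors} in
the literature.

\section{Background and notation}

Let $\mathfrak{g}$ be a complex simple Lie algebra with simple roots
$\alpha_i$, fundamental weights $\varpi_i$, weight lattice $P$ and Weyl group
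$W$. Put $Q^+=\sum_i\Z_{\geq0}\alpha_i$, and normalize the invariant form
$\ip{\,,\,}$ so that short roots have square length $2$. We follow Lusztig's
book~\cite{lusztig}, with $v=q^{-1}$. The algebra
$U^+=\bigoplus_{\nu\in Q^+}U^+_\nu$ over $\mathbb{Q}(q)$, with generators
$E_i$, is a Noetherian domain. We write $|x|$ for the weight of a homogeneous
element, and $f\mapsto f^-$ for the algebra isomorphism $U^+\to U^-$ taking
$E_i$ to $F_i$.

Give $U^+\otimes U^+$ the product
$(x\otimes y)(x'\otimes y')=q^{-\ip{|y|,|x'|}}xx'\otimes yy'$, and let
$r:U^+\to U^+\otimes U^+$ be the algebra homomorphism with
$r(E_i)=E_i\otimes1+1\otimes E_i$. Lusztig's bilinear form on $U^+$ is symmetric
and nondegenerate, distinct weight spaces are orthogonal, and
$(x,fg)=(r(x),f\otimes g)$; see~\cite[\S1.2]{lusztig}. Let $\B$ be the canonical
basis, $\B^*=\{g^*:g\in\B\}$ its dual, and $\Lat^*$ the $\Z[q]$-span of $\B^*$.
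Call a map antilinear if it is semilinear for $q\mapsto\bar q=q^{-1}$. Let
$f\mapsto\bar f$ and $x\mapsto x^\dagger$ be the antilinear involutions fixing
the elements of $\B$ and of $\B^*$ respectively. The first is a ring
automorphism, and $(x^\dagger,f)=\overline{(x,\bar f)}$.
By~\cite[1.2.11]{lusztig},
\begin{equation}\label{dagger}
(xy)^\dagger=q^{\ip{|x|,|y|}}\,y^\dagger x^\dagger .
\end{equation}

The structure constants of $\B^*$ lie in $\Z[q,q^{-1}]$. Setting $q=1$ in them
gives, over $\mathbb{C}$, the graded dual $\mathcal{O}$ of the classical
enveloping algebra $U(\mathfrak{n}^+)$, which is a polynomial ring. For $x$ in
the $\Z[q,q^{-1}]$-span of $\B^*$, we denote by $x^\circ$ its image in
$\mathcal{O}$.

\subsection*{PBW bases}
A reduced decomposition $\ww=(i_1,\ldots,i_N)$ of the longest element $w_0$
lists the positive roots as $\beta_t=s_{i_1}\cdots s_{i_{t-1}}(\alpha_{i_t})$.
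The braid operators $T'_{i,-1}$ give root vectors $E_{\beta_t}$ and a basis
$E(\mm)=E_{\beta_1}^{(m_1)}\cdots E_{\beta_N}^{(m_N)}$, $\mm\in\Z_{\geq0}^N$, of
$U^+$. Let $E(\mm)^*$ be the dual basis. Given $0\leq k\leq N$, write
$\mm=\mm'+\mm''$, with $\mm'$ supported on $[1,k]$ and $\mm''$ on $[k+1,N]$. We
use three standard facts.
\begin{itemize}
\item[(P1)] The $E(\mm)$ are pairwise orthogonal, and
$E(\mm)^*=E(\mm')^*E(\mm'')^*$. See \cite[38.2.3]{lusztig}.
\item[(P2)] The span $U'$ of the $E(\mm')$ and the span $U''$ of the $E(\mm'')$
are subalgebras. This is a consequence of the Levendorskii--Soibelman
straightening relations~\cite{ls}.
\item[(P3)] The elements of $\B^*$ can be labelled $B(\mm)^*$ so that, for the
lexicographic ordering,
$B(\mm)^*\in E(\mm)^*+\sum_{\nn<\mm}q\Z[q]\,E(\nn)^*$.
See~\cite{lusztig90}, \cite[\S2.1]{caldero}, \cite[\S4]{kimura}.
\end{itemize}

\subsection*{Minors}
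For dominant $\lambda$, let $V(\lambda)$ be the simple module with highest
weight vector $v_\lambda$. The nonzero vectors $g^-v_\lambda$, $g\in\B$, form its
canonical basis~\cite[14.4.11]{lusztig}. If $g^-v_\lambda\neq0$, the
corresponding coordinate function $\xi$ satisfies $\xi(f^-v_\lambda)=(g^*,f)$ for
all $f\in U^+$. We then say that $g^*$ is \emph{represented} by $\xi$ in
$V(\lambda)$. Each element of $\B^*$ is represented in $V(\mu)$ for $\mu$
sufficiently dominant.

\begin{definition}
Let $\gamma\in P$, and let $\lambda$ be the dominant weight in $W\gamma$. The
\emph{minor} $D_\gamma$ is the unique element of $\B^*$ of weight
$\lambda-\gamma$ that is represented in $V(\lambda)$. It is a \emph{quantum flag
minor} if $\lambda$ is a fundamental weight.
\end{definition}

Other conventions in use differ from these by $q\mapsto q^{-1}$, by rescaling
the $E_i$, or by the antiautomorphism fixing the $E_i$ (which preserves $\B^*$).
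None of these changes affects Theorem~\ref{main}.

\subsection*{Tensor products}
Suppose $x,z\in\B^*$ are represented by $\xi$ in $V(\lambda)$ and by $\zeta$ in
$V(\mu)$. The formula for the coproduct of $f^-$ in~\cite[3.1.5]{lusztig} gives
\begin{equation}\label{product}
(\zeta\otimes\xi)\bigl(f^-(v_\mu\otimes v_\lambda)\bigr)
=q^{\ip{\lambda,|z|}}(xz,f)\qquad(f\in U^+).
\end{equation}
Equip $V(\mu)\otimes V(\lambda)$ with the basis of tensors of canonical basis
vectors, and let $u\mapsto\bar u$ be the antilinear map fixing these tensors.
For $g\in\B$, put $u_g=g^-(v_\mu\otimes v_\lambda)$. We use two facts.
\begin{itemize}
\item[(T1)] The quasi-$R$-matrix
$\Theta=1\otimes1+\sum_{\nu\neq0}\Theta_\nu$, where
$\Theta_\nu\in U^-_{-\nu}\otimes U^+_\nu$, satisfies $\Theta(\bar u_g)=u_g$. See
\cite[4.1.2, 27.3.1]{lusztig}.
\item[(T2)] The nonzero $u_g$ have coordinates in $\Z[q]$, and at $q=0$ they
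become pairwise distinct basis tensors. See \cite[27.1.7, 27.3.2]{lusztig}.
\end{itemize}

\section{The filtration attached to a minor}

In this section we fix $\gamma\in W\lambda$, with $\lambda$ dominant, and write
$D=D_\gamma$. No weight of $V(\lambda)$ is longer than $\gamma$. Hence
\begin{equation}\label{extremal}
\ip{\gamma,\nu}<0\quad\text{whenever $\nu\neq0$ and $\gamma+\nu$ is a weight of
$V(\lambda)$.}
\end{equation}

\begin{definition}
For $d\in\Z$, let $\F_d$ be the space of all $x\in U^+$ such that
\[
r(x)\in\bigoplus_{\ip{\gamma,\nu}\leq d}U^+_\nu\otimes U^+ .
\]
For $x\in\F_d$, let $r_d(x)$ be the sum of the components of $r(x)$ with
$\ip{\gamma,\nu}=d$. The \emph{degree} of $x\neq0$ is the least $d$ with
$x\in\F_d$.
\end{definition}

Equivalently, $\F_d$ is the orthogonal of
$\sum_{\ip{\gamma,\nu}>d}U^+_\nu U^+$. So it is graded and stable under
$\dagger$, and $\F_{-1}=0$. The kernel of $r_d$ is $\F_{d-1}$. Since $r$ is a
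homomorphism,
\[
\F_d\F_e\subset\F_{d+e},\qquad r_{d+e}(xy)=r_d(x)r_e(y)\quad
(x\in\F_d,\ y\in\F_e).
\]
If $f,g$ are homogeneous and $(D,fg)\neq0$, then $g^-v_\lambda$ is a nonzero
vector of weight $\gamma+|f|$. Thus \eqref{extremal} gives
\begin{equation}\label{topD}
D\in\F_0,\qquad r_0(D)=1\otimes D .
\end{equation}

Let $w\in W$ be of minimal length such that $-w^{-1}\gamma$ is dominant. The
positive roots $\beta$ with $w^{-1}\beta<0$ are then exactly those with
$\ip{\gamma,\beta}>0$. Put $k=\ell(w)$, and complete a reduced decomposition of
$w$ to one of $w_0$. Then
\[
\ip{\gamma,\beta_t}>0\quad(t\leq k),\qquad
\ip{\gamma,\beta_t}\leq0\quad(t>k).
\]
We use this PBW basis and this $k$ throughout the section, and set
$d(\mm)=\sum_{t\leq k}m_t\ip{\gamma,\beta_t}$.

\begin{lemma}\label{adapted}
\textup{(i)} We have $U''\subset\F_0$. If $y\in U'$ is homogeneous and
$d=\ip{\gamma,|y|}$, then $y\in\F_d$ and $r_d(y)=y\otimes1$.

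\textup{(ii)} Each of the sets $\{E(\mm)^*:d(\mm)\leq d\}$ and
$\{B(\mm)^*:d(\mm)\leq d\}$ is a basis of $\F_d$. In particular $\F_0=U''$.
\end{lemma}

\begin{proof}
(i) Let $U'_+$ and $U''_+$ be the augmentation ideals of $U'$ and $U''$. By (P1)
and (P2), the orthogonal of $U''$ is $U'_+U''=U'_+U^+$, a right ideal. So if
$(U'',U^+_\nu U^+)\neq0$, then $\nu$ is a weight of $U''$, and
$\ip{\gamma,\nu}\leq0$. This proves $U''\subset\F_0$. Likewise, the orthogonal of
$U'$ is the left ideal $U'U''_+=U^+U''_+$. So $r(y)$ can have a nonzero component
in $U^+_{|y|-\nu}\otimes U^+_\nu$ only if $\nu$ is a weight of $U'$. Then either
$\ip{\gamma,\nu}>0$, or $\nu=0$ and the component is $y\otimes1$.

(ii) By (i), $E(\mm)^*=E(\mm')^*E(\mm'')^*$ lies in $\F_{d(\mm)}$. Conversely, if
$x\in\F_d$ and $d(\mm)>d$, the coefficient of $E(\mm)^*$ in $x$ is
$(x,E(\mm')E(\mm''))=0$. So the first set is a basis.

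Let $d(\mm)\leq d$ and write $B(\mm)^*=\sum_{\nn}c_{\nn}E(\nn)^*$. Suppose that
$B(\mm)^*\notin\F_d$, and take the largest $\nn$ with $c_{\nn}\neq0$ and
$d(\nn)>d$. The involution $\dagger$ fixes $B(\mm)^*$, preserves $\F_d$, and is
unitriangular in the dual PBW basis by (P3). Comparing coefficients of
$E(\nn)^*$ gives $\bar c_{\nn}=c_{\nn}$. This is impossible, since
$0\neq c_{\nn}\in q\Z[q]$. Hence the second set lies in $\F_d$, and it is a basis
by counting dimensions in each weight.
\end{proof}

We normalize left and right multiplication by $D$ as follows: $\Lm$ and $\Rm$ are
the linear maps given on homogeneous elements by
\[
\Lm(x)=q^{\ip{\lambda,|x|}}Dx,\qquad \Rm(x)=q^{-\ip{\gamma,|x|}}xD .
\]
Both preserve every $\F_d$. Since $|D|=\lambda-\gamma$, formula \eqref{dagger}
gives
\begin{equation}\label{LR}
\Lm(x)^\dagger=\Rm(x^\dagger),\qquad \Rm(x)^\dagger=\Lm(x^\dagger).
\end{equation}

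\begin{lemma}\label{normal}
\textup{(i)} If $z\in\B^*\cap\F_0$, then $\Lm(z)=\Rm(z)\in\B^*\cap\F_0$.

\textup{(ii)} For every $a\geq1$, we have $D^a\in q^{\Z}D_{a\gamma}$.
\end{lemma}

\begin{proof}
(i) Represent $D$ by $\xi$ in $V(\lambda)$ and $z$ by $\zeta$ in some $V(\mu)$.
We claim that $(\zeta\otimes\xi)\circ\Theta_\nu=0$ for $\nu\neq0$. If not, then
$(z,U^+_\nu U^+)\neq0$, so that $\ip{\gamma,\nu}\leq0$. Also $\gamma-\nu$ is a
weight of $V(\lambda)$, so that $\ip{\gamma,\nu}>0$ by \eqref{extremal}. This
contradiction proves the claim.

By \eqref{product}, the coefficient of $g^*$ in $\Lm(z)$ is
$p_g=(\zeta\otimes\xi)(u_g)$. The claim and (T1) give
$p_g=(\zeta\otimes\xi)(\bar u_g)=\bar p_g$. By (T2), $p_g\in\Z[q]$, so $p_g$ is
constant. By (T2) again, the $p_g$ all vanish, except for at most one, which
equals $1$. Since $\Lm(z)\neq0$, we get $\Lm(z)\in\B^*$. Now
$\Rm(z)=\Lm(z)^\dagger=\Lm(z)$ by \eqref{LR}.

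(ii) By \eqref{topD} for the weight $a\gamma$, we have $D_{a\gamma}\in\F_0$.
Apply the above with $z=D_{a\gamma}$ and $\mu=a\lambda$. We obtain
$\Lm(D_{a\gamma})=g^*$ with $u_g\neq0$. As $v_{a\lambda}\otimes v_\lambda$
generates a copy of $V((a+1)\lambda)$, the element $g^*$ is represented in that
module. Its weight shows that it is $D_{(a+1)\gamma}$, and (ii) follows by
induction.
\end{proof}

\begin{proposition}\label{single}
\textup{(i)} If $x\neq0$, then $xD$ has the same degree as $x$.

\textup{(ii)} If $x\in\F_d$, then $\Lm(x)\equiv q^{2d}\,\Rm(x)\pmod{\F_{d-1}}$.

\textup{(iii)} If $b\in\B^*$ $q$-commutes with $D$, then $Db\in q^{\Z}\B^*$.
\end{proposition}

\begin{proof}
(i) For $x\in\F_d$ we have $r_d(xD)=r_d(x)(1\otimes D)$, and $U^+$ is a domain.

(ii) By Lemma~\ref{adapted}, we may assume that $x=E(\mm)^*$ with $d(\mm)=d$.
Write $x=yz$, where $y=E(\mm')^*$ and $z=E(\mm'')^*$. Then
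\begin{equation}\label{split}
q^{d}\,\Rm(yz)=y\,\Rm(z).
\end{equation}
By \eqref{topD} and Lemma~\ref{adapted}(i),
\[
r_d(Dy)=(1\otimes D)(y\otimes1)=q^{-\ip{\lambda-\gamma,|y|}}\,y\otimes D
=q^{-\ip{\lambda-\gamma,|y|}}\,r_d(yD).
\]
Thus $q^{\ip{\lambda,|y|}}Dy\equiv q^d\,yD$ modulo $\F_{d-1}$. Multiplying on the
right by $z\in\F_0$ gives $\Lm(yz)\equiv q^d\,y\,\Lm(z)$. But $\Lm=\Rm$ on $\F_0$
by Lemma~\ref{normal}(i), so (ii) follows from \eqref{split}.

(iii) The $\Z[q]$-lattice $\Lat_0=\Lat^*\cap\F_0$ has the two bases
$\{E(\nn'')^*\}$ and $\{B(\nn'')^*\}$, which agree modulo $q\Lat_0$. By
Lemma~\ref{normal}(i), $\Rm$ maps the second basis into itself. So for every
$\nn$ there is an $\mathbf{l}$ supported on $[k+1,N]$ with
$\Rm(E(\nn'')^*)\in E(\mathbf{l})^*+q\Lat_0$. Multiplying on the left by
$E(\nn')^*$ and using (P1) and \eqref{split}, we get
\[
q^{d(\nn)}\,\Rm(E(\nn)^*)\in E(\nn'+\mathbf{l})^*+q\Lat^* .
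\]
Now let $b=B(\mm)^*$ and $d=d(\mm)$. By Lemma~\ref{adapted}(ii), $b$ has degree
$d$, and every $E(\nn)^*$ occurring in $b$ has $d(\nn)\leq d$. Hence (P3) gives
\begin{equation}\label{leading}
q^d\,\Rm(b)\in b'+q\Lat^*\quad\text{for some }b'\in\B^*.
\end{equation}
Since $b$ $q$-commutes with $D$, the element $\Lm(b)$ is a scalar multiple of
$\Rm(b)$. By (i) and (ii), the scalar is $q^{2d}$. So $q^d\,\Rm(b)$ is fixed by
$\dagger$, by \eqref{LR}. No nonzero element of $q\Lat^*$ is fixed by $\dagger$,
and therefore \eqref{leading} gives $q^{-d}\,\Lm(b)=q^d\,\Rm(b)=b'$.
\end{proof}

\section{$q$-commuting products of minors}

We begin with two lemmas on divisibility. The first is well known.

\begin{lemma}\label{irreducible}
Distinct quantum flag minors other than $1$ specialize to non-proportional
irreducible elements of $\mathcal{O}$.
\end{lemma}

\begin{proof}
They specialize to distinct nonconstant members of a basis, so only
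irreducibility needs proof. Let $\partial_i$ be the transpose of right
multiplication by the $i$-th Chevalley generator of $U(\mathfrak{n}^+)$. The
$\partial_i$ are locally nilpotent derivations of $\mathcal{O}$, and only the
constants are killed by all of them. For $h\neq0$, put
$\delta(h)=\sum_i\max\{m:\partial_i^mh\neq0\}$. Since $\mathcal{O}$ is a domain of
characteristic zero, the Leibniz rule gives $\delta(hh')=\delta(h)+\delta(h')$.
Let $D$ be represented in $V(\varpi_j)$. The relations $F_j^2v_{\varpi_j}=0$ and
$F_iv_{\varpi_j}=0$ for $i\neq j$ show that $\delta(D^\circ)\leq1$. So in any
factorization $D^\circ=hh'$, one factor is constant.
\end{proof}

\begin{lemma}\label{cancel}
Let $x,y$ be homogeneous elements of the $\Z[q,q^{-1}]$-span of $\B^*$, such that
$x^\circ$ and $y^\circ$ are nonzero and coprime. If $u\in U^+_\nu$ and
$yu\in U^+x$, then $u\in U^+x$.
\end{lemma}

\begin{proof}
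Consider the linear map
\[
U^+_\nu\oplus U^+_{\nu+|y|-|x|}\longrightarrow U^+_{\nu+|y|},\qquad
(s,t)\longmapsto ys-tx .
\]
Its matrix with respect to $\B^*$ has entries in $\Z[q,q^{-1}]$. At $q=1$,
coprimality shows that the kernel consists of the pairs $(hx^\circ,y^\circ h)$
with $h\in\mathcal{O}$ of weight $\nu-|x|$. Specialization cannot increase the
rank, so the kernel over $\mathbb{Q}(q)$ has dimension at most
$\dim U^+_{\nu-|x|}$. The pairs $(hx,yh)$ with $h\in U^+_{\nu-|x|}$ lie in this
kernel and form a space of that dimension. They therefore exhaust it, and so
$u=hx$ for some $h$.
\end{proof}

\begin{proposition}\label{factors}
Let $x_j=D_{\gamma_j}$, $1\leq j\leq p$, be pairwise $q$-commuting minors whose
specializations are pairwise coprime. If $b\in\B^*$ $q$-commutes with
$c=x_1\cdots x_p$, then it $q$-commutes with each $x_j$.
\end{proposition}

\begin{proof}
Let $cb=q^nbc$, and consider the finite-dimensional space
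\[
C=\{u\in U^+_{|b|}:cu=q^nuc\}.
\]
Let $\phi_j(u)=x_jux_j^{-1}$, in the skew field of fractions of $U^+$. The
$\phi_j$ commute with one another, since the $x_j$ $q$-commute, and
$\phi_1\cdots\phi_p$ acts on $C$ as the scalar $q^n$.

We first show that $\phi_j$ preserves $C$. Up to a power of $q$, we have
$c=y_jx_j$, where $y_j$ is the product of the other factors. For $u\in C$,
\[
y_j(x_ju)=q^nuy_jx_j\in U^+x_j .
\]
Lemma~\ref{cancel} gives $x_ju\in U^+x_j$, that is, $\phi_j(u)\in U^+_{|b|}$. As
$\phi_j$ commutes with conjugation by $c$, we obtain $\phi_j(u)\in C$.

Let $\F^j_d$ be the filtration attached to $\gamma_j$. Let $\lambda_j$ be the
dominant weight in $W\gamma_j$, and put $e_j=\ip{\lambda_j+\gamma_j,|b|}$. For
$u\in C\cap\F^j_d$, Proposition~\ref{single}(ii) says that
$(\phi_j(u)-q^{2d-e_j}u)\,x_j\in\F^j_{d-1}$. By Proposition~\ref{single}(i),
\[
\phi_j(u)-q^{2d-e_j}u\in C\cap\F^j_{d-1}.
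\]
Thus $\phi_j$ preserves the filtration $C\cap\F^j_d$ of $C$, and acts on its
successive quotients by distinct scalars. It is therefore diagonalizable on $C$,
and $C\cap\F^j_d$ is the sum of its eigenspaces for the eigenvalues $q^{2a-e_j}$
with $a\leq d$.

Write $b=\sum_{\mathbf{a}}b_{\mathbf{a}}$ as a sum of nonzero common eigenvectors
in $C$, where $\mathbf{a}=(a_1,\ldots,a_p)$ and
$\phi_j(b_{\mathbf{a}})=q^{2a_j-e_j}b_{\mathbf{a}}$. Let $d_j$ be the degree of
$b$ for the filtration $\F^j$. Every $\mathbf{a}$ that occurs satisfies
\begin{equation}\label{bounds}
a_j\leq d_j\quad\text{for all }j,\qquad\sum_j(2a_j-e_j)=n .
\end{equation}
Since $b\in\B^*$, it appears in the $\B^*$-expansion of at least one
$b_{\mathbf{a}}$. This $b_{\mathbf{a}}$ lies in $\F^j_{a_j}$, which is spanned by a
part of $\B^*$ by Lemma~\ref{adapted}(ii). Hence $b\in\F^j_{a_j}$, and
$d_j\leq a_j$ for all $j$. So $(d_1,\ldots,d_p)$ occurs, and by \eqref{bounds} no
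other $\mathbf{a}$ can occur. Therefore $\phi_j(b)=q^{2d_j-e_j}b$ for every $j$.
\end{proof}

We come to the theorem of Caldero and Marsh, for $\mathfrak{g}$ of any finite
type.

\begin{theorem}\label{main}
Let $c$ be a product of pairwise $q$-commuting quantum flag minors, with
repetitions allowed. Then $c\in q^{\Z}\B^*$. For $b\in\B^*$, we have
$cb\in q^{\Z}\B^*$ if and only if $b$ and $c$ $q$-commute.
\end{theorem}

\begin{proof}
Discard the factors equal to $1$ and group equal factors together. By
Lemma~\ref{normal}(ii), up to a power of $q$ we have $c=x_1\cdots x_p$, where the
$x_j$ are pairwise $q$-commuting minors which are, up to powers of $q$, powers of
distinct flag minors. By Lemma~\ref{irreducible}, the $x_j^\circ$ are pairwise
coprime.

Suppose that $b$ $q$-commutes with $c$. By Proposition~\ref{factors}, it
$q$-commutes with every $x_j$. Hence $x_j$ $q$-commutes with
$x_{j+1}\cdots x_pb$. Proposition~\ref{single}(iii) and descending induction on
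$j$ show that $x_j\cdots x_pb\in q^{\Z}\B^*$ for all $j$. In particular
$cb\in q^{\Z}\B^*$, and the case $b=1$ gives $c\in q^{\Z}\B^*$.

Conversely, if $cb\in q^{\Z}\B^*$, then $\dagger$ fixes each of $b$, $c$ and $cb$
up to a power of $q$. By \eqref{dagger}, $b$ and $c$ $q$-commute.
\end{proof}

For a reduced decomposition $\ww$ of $w_0$, the flag minors
$D_{s_{i_1}\cdots s_{i_t}\varpi_{i_t}}$, $1\leq t\leq N$, are known to $q$-commute
pairwise~\cite[\S6]{kimura}. Let $A_{\ww}$ be the algebra they generate. By
Theorem~\ref{main}, the monomials in these minors lie in $q^{\Z}\B^*$. They span
$A_{\ww}$, so every element of $\B^*\cap A_{\ww}$ is such a monomial up to a power
of $q$. This gives the last result of~\cite{cm}, again in all finite types.

\begin{corollary}
For every reduced decomposition $\ww$ of $w_0$, an element of $\B^*\cap A_{\ww}$
is multiplicative with each element of $\B^*$ that $q$-commutes with it.
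\end{corollary}

\end{document}
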